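\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\newtheorem*{definition*}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\begin{document}

\title[Kippenhahn's problem and joint spectra]
{Kippenhahn's problem and the joint spectra of self-adjoint pairs}
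\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kippenhahn conjectured in 1951 that two Hermitian matrices $A$, $B$ have a
common reducing subspace whenever $\det(xA+yB+zI)$ has a repeated factor.
This is true for some polynomials and false for others. We determine exactly
which polynomials belong to irreducible pairs. The answer depends only on the
multiplicities and genera of the components of the spectral curve and on
their non-real singular and intersection points. We also determine which
closed subsets of the projective plane are joint spectra of two bounded
self-adjoint operators. They are the conjugation invariant hyperbolic sets
with pseudoconvex complement. The analogous statement for three operators is
false.
\end{abstract}

\maketitle

\section{Introduction}

For Hermitian $N\times N$ matrices $A$ and $B$, the \emph{characteristic
polynomial}
\[
h(x,y,z)=\det(xA+yB+zI)
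\]
is a form of degree $N$. It is monic in $z$, and its roots in $z$ are real
whenever $x$ and $y$ are real. A form with these two properties is called
\emph{hyperbolic}. The curve $\{h=0\}$ in $\CP^2$ is the joint spectrum of
the pair. Helton and Vinnikov \cite{HV} proved that every hyperbolic form is
the characteristic polynomial of some pair; this was the Lax conjecture, see
\cite{LPR}. As a rule there are many such pairs \cite{V}, and one would like
to know what they must have in common.

The first property to consider is decomposability. A common invariant
subspace of $A$ and $B$ is reducing, and it gives a factorization of $h$. We
call the pair \emph{irreducible} if the only such subspaces are $0$ and
$\C^N$, and \emph{decomposable} otherwise. Motzkin and Taussky \cite{MT}
showed that if $h$ is a product of linear forms, then the pair is a direct
sum of $1\times1$ pairs. Kippenhahn \cite{Ki} conjectured that a pair is
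decomposable as soon as $h$ has a repeated factor, and he proved this when
the square-free part of $h$ has degree at most two. Shapiro \cite{Sh1,Sh2}
confirmed the conjecture for $N\le5$ and for square-free part of degree
three; see also \cite{Bu}. Laffey \cite{La} found a counterexample with
$N=8$. Further counterexamples, down to $N=6$, appear in \cite{Wa,LSS}.

Other criteria use more information than $h$. Stessin and Tchernev \cite{ST}
ask when a component of the spectrum is carried by a reducing subspace. They
give a $3\times3$ example in which it is not, and a test involving exterior
powers of $A$, $A^{-1}$ and $B$. Kerner and Vinnikov \cite{KV} study
decomposability through the kernel sheaf of the pencil. Klep and
Vol\v{c}i\v{c} \cite{KlV} prove a version of Kippenhahn's conjecture in which
the variables are matrices. The recent papers \cite{St,SY} return to the
conjecture, and \cite{SY} gives necessary and sufficient conditions for its
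conclusion to hold for a tuple. To our knowledge the original problem has
remained open: \emph{for which polynomials $h$ is every pair decomposable?}

Our first main result answers this question. Write
\[
h=h_1^{m_1}\cdots h_k^{m_k},
\]
where the $h_i$ are distinct, monic in $z$, and irreducible over $\C$. Each
$h_i$ is hyperbolic, and in particular real. Let $C_i\subset\CP^2$ be the
curve $\{h_i=0\}$, let $d_i$ be its degree, and let $g_i$ be the genus of its
normalization.

\begin{definition*}
The \emph{type} of $C_i$ is $\ell_i=g_i$ if $g_i\le1$ and all singular points
of $C_i$ are real, and $\ell_i=2$ otherwise. For $i\ne j$ we denote by
$n_{ij}$ half the number of non-real points of $C_i\cap C_j$, counted with
intersection multiplicity.
\end{definition*}

Thus lines and conics have type $0$, smooth cubics have type $1$, and smooth
curves of higher degree have type $2$.

\begin{theoremA}
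A hyperbolic form $h$ is the characteristic polynomial of an irreducible pair
of Hermitian matrices if and only if the following three conditions hold.
\begin{itemize}
\item[(1)] The graph on $\{1,\dots,k\}$ in which $i$ and $j$ are adjacent
when $n_{ij}>0$ is connected.
\item[(2)] If $k\ge2$, then $m_i\le\sum_{j\ne i}n_{ij}m_j$ for every $i$ with
$\ell_i=0$.
\item[(3)] If $k=1$ and $\ell_1\le1$, then $m_1=1$. If $k=2$,
$\ell_1=\ell_2=0$ and $n_{12}=1$, then $m_1=m_2=1$.
\end{itemize}
\end{theoremA}

There is no general position assumption, and the singularities may be
arbitrary. Every pair is a direct sum of irreducible ones, so the theorem
lists all the ways in which a pair with a given characteristic polynomial can
decompose. It recovers the positive results of Kippenhahn and Shapiro. It
also shows that Kippenhahn's conjecture fails for every power $f^m$, $m\ge2$,
of every smooth hyperbolic form $f$ of degree at least four. Another
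consequence is an answer, for matrices, to the question of \cite{ST} in terms
of the spectrum alone.

\begin{theoremB}
Let $h'$ and $h''$ be nonconstant hyperbolic forms without a common factor.
The following are equivalent:
\begin{itemize}
\item[(1)] Every Hermitian pair with characteristic polynomial $h'h''$ has a
reducing subspace on which the characteristic polynomial is $h'$.
\item[(2)] All common zeros of $h'$ and $h''$ in $\CP^2$ are real.
\end{itemize}
\end{theoremB}

For the matrices in the $3\times3$ example of \cite{ST}, the spectrum
consists of a line and a conic that meet at two non-real points.

We next consider infinite dimensions. Following Yang \cite{Y}, the joint
spectrum of bounded operators $A$, $B$ on a nonzero Hilbert space is
\[
\sigma(A,B,I)=\{[x:y:z]\in\CP^2:\ xA+yB+zI\text{ is not invertible}\}.
\]
It is in general not an analytic set, and \cite{ST} raises the question of
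which sets occur. Call a closed set $\Sigma\subset\CP^2$ \emph{pseudoconcave}
if its complement in every affine chart is pseudoconvex. Call it
\emph{hyperbolic} if $[0:0:1]\notin\Sigma$ and $z$ is real whenever
$[x:y:z]\in\Sigma$ with $x,y$ real.

\begin{theoremC}
A nonempty closed set $\Sigma\subset\CP^2$ equals $\sigma(A,B,I)$ for some
bounded self-adjoint operators $A$, $B$ on a separable Hilbert space if and
only if it is pseudoconcave, hyperbolic, and invariant under complex
conjugation.
\end{theoremC}

This is the Lax conjecture for bounded operators. The closest earlier results
that we know are \cite{HV}, for algebraic curves, and S\l odkowski's theorem
\cite{Sl} that pseudoconcave sets are locally spectra of holomorphic operator
functions. Those functions are in general neither linear nor self-adjoint.

The necessity in Theorem~A comes from a degree count for kernel bundles, in
the tradition of \cite{V,KV,Bu}. For sufficiency we deform a direct sum
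without changing its spectrum, using matrix spectral factorization as in
\cite{GKVW,Ha}. The first order deformations are representations of a quiver,
to which a theorem of Le~Bruyn and Procesi \cite{LP} applies. The proof of
Theorem~C passes through commuting pairs of the kind studied by Agler and
Young \cite{AY}; such models were used for algebraic curves in \cite{AM,PS}.
We build these pairs from Poletsky disks and control their spectra by the
corona theorem.

The paper is organized as follows. Section~\ref{S:disk} constructs a pair for
each irreducible curve. The two halves of Theorem~A are proved in
Sections~\ref{S:necessary} and~\ref{S:deform}. Section~\ref{S:consequences}
contains Theorem~B and the applications to Kippenhahn's conjecture.
Theorem~C is proved in Section~\ref{S:bounded}, and Section~\ref{S:vamos}
shows that it fails for three operators. We close with some open problems.

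\section{Hyperbolic curves and pencils on the unit disk}\label{S:disk}

In the chart $x-iy\ne0$ we use coordinates $(\zeta,w)$ defined by
\[
[x:y:z]=[1+\zeta:i(1-\zeta):-w].
\]
With $T=A+iB$, the pencil $xA+yB+zI$ becomes $\Phi(\zeta)-wI$, where
\begin{equation}\label{pencil}
\Phi(\zeta)=T+\zeta T^*.
\end{equation}
Every $T$ arises from a unique self-adjoint pair, and we identify the pair
with $\Phi$. Complex conjugation acts by
$(\zeta,w)\mapsto(1/\bar\zeta,\bar w/\bar\zeta)$. The point $[x:y]$ is real
exactly when $|\zeta|=1$. So a point of a hyperbolic set is real exactly when
$|\zeta|=1$, and then
\begin{equation}\label{real}
w=\zeta\bar w.
\end{equation}

Let $\D$ be the open unit disk. A function is said to be holomorphic on a
compact set if it is holomorphic in a neighborhood of it. Let $\cW$ be the
Banach algebra of square matrix functions on $\partial\D$ with absolutely
convergent Fourier series, and let $\cW_+$ consist of those with no negative
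Fourier coefficients. We use two facts about spectral factorization.
\begin{itemize}
\item[(F1)] A real analytic positive definite matrix function $G$ on
$\partial\D$ equals $F^*F$, where $F$ is holomorphic and invertible on
$\overline\D$. See \cite{CG}; the continuation across the circle comes from
$F=(F^*)^{-1}G$.
\item[(F2)] If $G_\epsilon=I+\epsilon G_1+O(\epsilon^2)$ in $\cW$ is
Hermitian, then for small $\epsilon$ we have
$G_\epsilon=F_\epsilon^*F_\epsilon$ with
$F_\epsilon=I+\epsilon F_1+O(\epsilon^2)$ in $\cW_+$ and $F_1+F_1^*=G_1$.
This is the inverse function theorem for $F\mapsto F^*F$ at $F=I$, with
$F(0)$ required to be Hermitian. If $G_1$ is real analytic, then $F_1$ is
holomorphic on $\overline\D$.
\end{itemize}

\begin{lemma}\label{linear}
Let $\Psi,F,F^{-1}\in\cW_+$, and suppose that $G=F^*F$ satisfies
$G\Psi=\zeta\Psi^*G$ on $\partial\D$. Then $F\Psi F^{-1}$ has the form
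\eqref{pencil}.
\end{lemma}

\begin{proof}
The function $\Phi=F\Psi F^{-1}$ lies in $\cW_+$ and satisfies
$\Phi=\zeta\Phi^*$. Its Fourier coefficients therefore satisfy
$\hat\Phi(j)=\hat\Phi(1-j)^*$, and they vanish for $j<0$.
\end{proof}

Now let $C$ be an irreducible hyperbolic curve of degree $d$, with
normalization $\tilde C$ of genus $g$. The function $\zeta$ has degree $d$ on
$\tilde C$. Conjugation lifts to an antiholomorphic involution
$p\mapsto\bar p$ of $\tilde C$. Its fixed set is $\{|\zeta|=1\}$: this is
clear over smooth points of $C$, and it follows at the remaining points by
continuity. The fixed set of such an involution is a smooth curve, so $\zeta$
is unramified there. Hence
\[
X=\{p\in\tilde C:\ |\zeta(p)|\le1\}
\]
is a compact bordered Riemann surface whose double is $\tilde C$. It is
connected, and its first Betti number is $g$.

\begin{proposition}\label{block}
Let $C=\{f=0\}$ be an irreducible hyperbolic curve of type $\ell$. There is a
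pencil $\Phi$ of the form \eqref{pencil} with characteristic polynomial $f$,
and there are real analytic Hermitian matrix functions
$\Omega^1,\dots,\Omega^\ell$ on $\partial\D$ commuting with $\Phi$, with the
following property. If
\[
\sum_b c_b\Omega^b=Y_1+Y_2^*\quad\text{on }\partial\D,
\]
where $c_b\in\C$ and $Y_1,Y_2$ are holomorphic on $\overline\D$ and commute
with $\Phi$, then all $c_b$ vanish.
\end{proposition}

\begin{proof}
Let $\cO(X)$ be the algebra of holomorphic functions on $X$. Let
$\cO\subset\cO(X)$ consist of the functions that, near the preimage of each
non-real singular point of $C$, are pulled back from a holomorphic function
on $C$. Through $\zeta$, the algebra $\cO(X)$ is a free module of rank $d$
over the principal ideal domain $\cO(\overline\D)$. The submodule $\cO$
contains $c(\zeta)\cO(X)$ for a polynomial $c$ with all its zeros in $\D$.
Hence $\cO$ has a basis $e_1,\dots,e_d$, and for $|\zeta_0|=1$ the matrix
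\[
E(\zeta_0)=\bigl(e_j(p)\bigr)_{p\in\zeta^{-1}(\zeta_0),\ 1\le j\le d}
\]
is invertible. The function $G=E^*E$ does not depend on the ordering of the
rows, and it is real analytic and positive definite. Write $G=F^*F$ as in
(F1). Then $EF^{-1}$ is unitary.

For a real analytic function $u$ on $\partial X$ put
\[
\mu(u)=FE^{-1}\diag\bigl(u(p)\bigr)EF^{-1}.
\]
The map $\mu$ is an injective algebra homomorphism, and
$\mu(\bar u)=\mu(u)^*$. The matrix $\Psi=E^{-1}\diag(w(p))E$ represents
multiplication by $w$ on $\cO$, so it is holomorphic on $\overline\D$. By
\eqref{real}, $G\Psi=\zeta\Psi^*G$. Lemma~\ref{linear} shows that
$\Phi=\mu(w)$ has the form \eqref{pencil}. Its eigenvalues on the circle are
the values of $w$ on the fibers of $\zeta$, so its characteristic polynomial
is $f$.

Suppose that $Y$ is holomorphic on $\overline\D$ and commutes with $\Phi$.
Then $F^{-1}YF$ represents an endomorphism of $\cO$ that commutes with $w$.
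Since $w$ separates the points of all but finitely many fibers, this
endomorphism acts on those fibers as multiplication by a function. Applying
it to $1$ shows that the function belongs to $\cO$. Thus $Y\in\mu(\cO)$.

It remains to find real analytic real functions $u_1,\dots,u_\ell$ on
$\partial X$ that are linearly independent over $\R$ modulo $\re\cO$. They
are then independent over $\C$ modulo $\cO+\overline{\cO}$, and we can take
$\Omega^b=\mu(u_b)$.

By the Behnke--Stein theorem there are holomorphic one-forms on $X$ with
arbitrary periods. Taking imaginary periods and real parts of primitives, we
get $g$ harmonic functions whose conjugates have independent periods. Their
boundary values are independent modulo $\re\cO(X)$. This suffices if all
singular points of $C$ are real. Otherwise some singular point lies over
$\D$, and there is $\phi\in\cO(X)\setminus\cO$. If
$\re(c\phi)\in\re\cO$ on $\partial X$ for some $c\in\C$, then $c\phi$ differs
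from an element of $\cO$ by a constant, so $c=0$. Hence $u_1=\re\phi$ and
$u_2=\re(i\phi)$ will do.
\end{proof}

\section{Necessary conditions for an irreducible pair}\label{S:necessary}

In this section $(A,B)$ is a Hermitian pair of size $N$ with characteristic
polynomial $h$. The first lemma follows Kato's proof of the Motzkin--Taussky
theorem \cite[Chapter~II]{Ka}; compare also \cite{KV}.

\begin{lemma}\label{split}
Suppose that $h=h'h''$, where $h'$ and $h''$ are nonconstant hyperbolic forms
all of whose common zeros are real. Then the pair has a reducing subspace on
which the characteristic polynomial is $h'$.
\end{lemma}

\begin{proof}
Put $x=1$ and $y=t$. The resultant $r(t)$ of $h'$ and $h''$ with respect to
$z$ has only real zeros. Write $r=ah'+bh''$ with $a,b\in\C[t,z]$, and set
\[
P(t)=r(t)^{-1}(bh'')(t,-A-tB).
\]
When $r(t)\ne0$, this is the spectral projection of $-A-tB$ corresponding to
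the roots of $h'$. For real $t$ it is an orthogonal projection. So the
rational function $P$ is bounded on $\R$ and has no poles off $\R$. It is
therefore constant, and its range is the required subspace.
\end{proof}

Write $L(p)=xA+yB+zI$ for $p=[x:y:z]$. By the spectral theorem, $\ker L(p)$
has dimension $m_i$ at all but finitely many real points of $C_i$. Hence the
kernels at generic points extend to a holomorphic subbundle $\cE_i$ of rank
$m_i$ of the trivial bundle $\tilde C_i\times\C^N$. Every fiber $\cE_i(p)$
lies in $\ker L(p)$.

For a line subbundle $\cL\subset\cE_i$, let $S(\cL)\subset\C^N$ be the span
of its fibers. Restriction of linear functionals to the fibers gives an
injection
\begin{equation}\label{span}
S(\cL)^*\hookrightarrow H^0(\tilde C_i,\cL^{-1}).
\end{equation}

\begin{lemma}\label{small}
Let $J\subset\{1,\dots,k\}$, and let $\cL_i\subset\cE_i$, $i\in J$, be line
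subbundles. If $S=\sum_{i\in J}S(\cL_i)$ has dimension at most
$\sum_{i\in J}d_i$, then $S$ is reducing and has exactly this dimension.
\end{lemma}

\begin{proof}
For all but finitely many real $t$, the curves $C_i$, $i\in J$, have
$\sum_{i\in J}d_i$ distinct points with $[x:y]=[1:t]$. The fibers at these
points are spanned by eigenvectors of $A+tB$ with distinct eigenvalues. These
eigenvectors form a basis of $S$, so $S$ is invariant under $A+tB$.
\end{proof}

\begin{lemma}\label{degree}
If all singular points of $C_i$ are real, then
\[
-\deg\cE_i\le m_i(d_i+g_i-1)+\sum_{j\ne i}n_{ij}m_j.
\]
If equality holds, then $\cE_i(p)=\ker L(p)$ at every non-real point of
$C_i$.
\end{lemma}

\begin{proof}
Write $m=m_i$. The row vectors $v^*$ with $v\in\cE_i(\bar p)$ form the left
kernel bundle $\cE_i'$ of $L$. It is holomorphic and has the same degree as
$\cE_i$. Let $\gamma$ be the determinant of the pairing of $\cE_i'$ with
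$\cE_i$. It is a holomorphic section of a line bundle of degree
$-2\deg\cE_i$. At a real point it is a Gram determinant, so all its zeros are
non-real.

Near a non-real point $p$ put $x=1$. The Smith normal form of $L$ over the
local ring of $\tilde C_i$ at $p$ is
\[
L=U_1\begin{pmatrix}0_m&0\\0&D\end{pmatrix}U_2,
\]
with $U_1,U_2$ invertible and $\det D\not\equiv0$. The first $m$ columns of
$U_2^{-1}$ frame $\cE_i$, and the first $m$ rows of $U_1^{-1}$ frame
$\cE_i'$. Therefore the coefficient of $s^m$ in $\det(L+sI)$ is
$\gamma\det D$, up to a unit. Since $\det(L+sI)=h(x,y,z+s)$, this coefficient
also equals $(\partial_zh_i)^m\prod_{j\ne i}h_j^{m_j}$. Thus
\[
\operatorname{ord}_p\gamma+\operatorname{ord}_p\det D
=m\operatorname{ord}_p\partial_zh_i+\sum_{j\ne i}m_j\operatorname{ord}_ph_j.
\]
As $C_i$ is smooth at $p$, the order of $\partial_zh_i$ is the branching
order of $\zeta$ at $p$, and the order of $h_j$ is the intersection
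multiplicity of $C_i$ and $C_j$. The branching orders add up to
$2(d_i+g_i-1)$ by the Riemann--Hurwitz formula. Summing over the non-real
points gives the inequality. In the case of equality, $D(p)$ is invertible at
each of them.
\end{proof}

\begin{proposition}
If $(A,B)$ is irreducible, then conditions {\rm(1)--(3)} of Theorem~A hold.
\end{proposition}

\begin{proof}
Condition (1) follows from Lemma~\ref{split}.

Suppose that $\ell_i=0$ and $N>d_i$. By Grothendieck's theorem, $\cE_i$ is a
direct sum of line bundles on $\tilde C_i\cong\CP^1$. A summand $\cL$ of
degree greater than $-d_i$ would have $\dim S(\cL)\le d_i$ by \eqref{span},
and Lemma~\ref{small} would give a proper reducing subspace. So every summand
has degree at most $-d_i$, and Lemma~\ref{degree} yields
\begin{equation}\label{chain}
m_id_i\le-\deg\cE_i\le m_i(d_i-1)+\sum_{j\ne i}n_{ij}m_j.
\end{equation}
This proves (2). It also excludes the case $k=1$, $\ell_1=0$, $m_1\ge2$.

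Suppose that $k=1$ and $\ell_1=1$. Twist $\cE_1$ by a line bundle of degree
$d_1$. By Lemma~\ref{degree} the result has nonnegative degree, and so does
one of its indecomposable summands. If the degree of this summand is
positive, it has a nonzero section by the Riemann--Roch theorem. If the
degree is zero, it has a nonzero section after a twist by a line bundle of
degree zero, by Atiyah's classification \cite{At}. In both cases $\cE_1$ has
a line subbundle $\cL$ of degree at least $-d_1$. On a curve of genus one,
\eqref{span} gives $\dim S(\cL)\le d_1$. By Lemma~\ref{small}, $N=d_1$.

Finally, suppose that $k=2$, $\ell_1=\ell_2=0$ and $n_{12}=1$. By (2),
$m_1=m_2=m$, and both inequalities in \eqref{chain} are equalities. Hence
$\cE_i\cong V_i\otimes\cO_{\CP^1}(-d_i)$ with $\dim V_i=m$. Let $q$ and
$\bar q$ be the non-real points of $C_1\cap C_2$. By Lemma~\ref{degree},
\[
\cE_1(q)=\cE_2(q),\qquad \cE_1(\bar q)=\cE_2(\bar q).
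\]
These equalities define, up to scalars, two isomorphisms
$\alpha,\beta:V_1\to V_2$. Let $v$ be an eigenvector of $\beta^{-1}\alpha$.
The vectors $v$ and $\alpha v$ determine line subbundles
$\cL_i\subset\cE_i$ of degree $-d_i$ that have the same fiber at $q$ and the
same fiber at $\bar q$.

By \eqref{span}, Lemma~\ref{small} and irreducibility,
$\dim S(\cL_i)=d_i+1$. So \eqref{span} is an isomorphism. Sections of
$\cO_{\CP^1}(d_1)$ take independent values at two distinct points, and hence
the fibers at $q$ and $\bar q$ are linearly independent. Therefore
$\dim(S(\cL_1)+S(\cL_2))\le d_1+d_2$. Lemma~\ref{small} now gives
$N=d_1+d_2$, that is, $m=1$.
\end{proof}

\section{Isospectral deformations, quivers, and irreducible
pairs}\label{S:deform}

Assume that $h$ satisfies conditions (1)--(3) of Theorem~A. Consider the
quiver with vertices $1,\dots,k$, with $\ell_i$ loops at $i$, and with
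$n_{ij}$ arrows from $i$ to $j$ for each ordered pair $i\ne j$. We use the
following theorem \cite[Theorem~4]{LP}.

\smallskip
\emph{Let a quiver be strongly connected, and let $(m_i)$ be positive
integers indexed by its vertices. If the quiver is an oriented cycle or a
single vertex without arrows, it has a simple representation of dimension
$(m_i)$ exactly when all $m_i=1$. Otherwise it has one exactly when, for
every $i$,}
\[
m_i\le\sum_{\text{arrows }j\to i}m_j
\quad\text{and}\quad
m_i\le\sum_{\text{arrows }i\to j}m_j.
\]

Our quiver is strongly connected by (1), and the exceptional quivers are the
ones listed in (3). In the other cases the inequalities are automatic at a
vertex with a loop, and they hold at the remaining vertices by (2). So there
is a simple representation of dimension $(m_i)$.

Simple representations form a Zariski open set. The representations in which
loops act by Hermitian matrices and opposite arrows act by adjoint matrices
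form a real form of the space of all representations, so they are Zariski
dense. We can therefore choose $m_i\times m_j$ matrices $R_{ij}^a$
($i<j$, $1\le a\le n_{ij}$) and Hermitian $m_i\times m_i$ matrices
$\Lambda_i^b$ ($1\le b\le\ell_i$) with the following property.
\begin{itemize}
\item[$(*)$] If $Q_i$ are orthogonal projections on $\C^{m_i}$ with
$Q_iR_{ij}^a=R_{ij}^aQ_j$ and $Q_i\Lambda_i^b=\Lambda_i^bQ_i$ for all
indices, then either all $Q_i=0$ or all $Q_i=I$.
\end{itemize}

\begin{proposition}\label{sufficient}
There is an irreducible pair with characteristic polynomial $h$.
\end{proposition}

\begin{proof}
Take $\Phi_i$ and $\Omega_i^b$ from Proposition~\ref{block}, applied to
$C_i$. On $\bigoplus_i\C^{d_i}\otimes\C^{m_i}$ put
\[
\Phi^0=\bigoplus_i\Phi_i\otimes I,\qquad
\Omega=\bigoplus_i\sum_b\Omega_i^b\otimes\Lambda_i^b.
\]
The pairs $\Phi_i$ are irreducible and mutually inequivalent, because their
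characteristic polynomials are irreducible and distinct. So the constant
matrices commuting with $\Phi^0$ are those of the form
$\bigoplus_iI\otimes Q_i$.

\smallskip
\emph{Step 1: a triangular perturbation.}
For $i\ne j$ consider the linear map
\[
\cS_{ij}(\zeta):Y\mapsto Y\Phi_j(\zeta)-\Phi_i(\zeta)Y
\]
on $d_i\times d_j$ matrices. Its determinant is, up to sign, the resultant of
the characteristic polynomials of $\Phi_i(\zeta)$ and $\Phi_j(\zeta)$. This
is a nonzero polynomial in $\zeta$ with exactly $n_{ij}$ zeros in $\D$,
counted with multiplicity. By the Smith normal form, the cokernels of
$\cS_{ij}$ over the local rings at these zeros have total dimension $n_{ij}$.

Let $\omega(\zeta)$ be the product, with multiplicities, of the linear
factors of all these resultants that vanish on $\partial\D$. It has no zeros
in $\D$. So for $i<j$ we can choose polynomial matrices
$Z_{ij}^a(\zeta)$, $1\le a\le n_{ij}$, that are divisible by $\omega$ and
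give a basis of the sum of these cokernels. The rational functions
\[
Y_{ij}^a=\cS_{ij}^{-1}Z_{ij}^a
\]
have no poles on $\partial\D$, and no nontrivial linear combination of them
is holomorphic in $\D$.

Let $Z$ be the strictly upper triangular block matrix with blocks
$Z_{ij}=\sum_aZ_{ij}^a\otimes R_{ij}^a$, and put
$\Psi_\epsilon=\Phi^0+\epsilon Z$ for real $\epsilon$. We look for a block
upper triangular matrix $S_\epsilon$, with identity blocks on the diagonal,
such that
\begin{equation}\label{similar}
\Psi_\epsilon S_\epsilon=S_\epsilon\Phi^0.
\end{equation}
In block $(i,j)$, $i<j$, this equation reads
\[
(\cS_{ij}\otimes\operatorname{id})\bigl((S_\epsilon)_{ij}\bigr)
=\epsilon\sum_{i<l\le j}Z_{il}(S_\epsilon)_{lj}.
\]
We solve it by induction on $j-i$. Since $Z$ is divisible by $\omega$, the
solution is rational in $\zeta$ without poles on $\partial\D$. It is
polynomial in $\epsilon$, and $S_\epsilon=I+\epsilon S_1+O(\epsilon^2)$,
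where $S_1$ is strictly upper triangular and
\[
(S_1)_{ij}=\sum_aY_{ij}^a\otimes R_{ij}^a,\qquad Z=[S_1,\Phi^0].
\]

\smallskip
\emph{Step 2: return to a Hermitian pencil.}
On $\partial\D$ put
\[
G_\epsilon=(S_\epsilon^{-1})^*(I+\epsilon\Omega)S_\epsilon^{-1}.
\]
The function $\Omega$ is Hermitian and commutes with
$\Phi^0=\zeta(\Phi^0)^*$. So \eqref{similar} gives
$G_\epsilon\Psi_\epsilon=\zeta\Psi_\epsilon^*G_\epsilon$. Factor
$G_\epsilon=F_\epsilon^*F_\epsilon$ as in (F2). By Lemma~\ref{linear},
\[
\Phi^\epsilon=F_\epsilon\Psi_\epsilon F_\epsilon^{-1}
\]
has the form \eqref{pencil}. Its characteristic polynomial is $h$, because
$\Psi_\epsilon$ is block triangular with the same diagonal as $\Phi^0$. We
have $F_1+F_1^*=\Omega-S_1-S_1^*$. So $U=F_1+S_1$ satisfies
\begin{equation}\label{first}
\Phi^\epsilon=\Phi^0+\epsilon[U,\Phi^0]+O(\epsilon^2),\qquad
U+U^*=\Omega\quad\text{on }\partial\D.
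\end{equation}

\smallskip
\emph{Step 3: irreducibility.}
We claim that $\Phi^\epsilon$ is irreducible for all small $\epsilon\ne0$.
If not, there are a sequence $\epsilon\to0$ and orthogonal projections
$Q^\epsilon\ne0,I$ commuting with $\Phi^\epsilon$. We may assume that they
converge to a projection $Q\ne0,I$. It commutes with $\Phi^0$, so
$Q=\bigoplus_iI\otimes Q_i$. We have
\[
\bigl[Q^\epsilon,(\Phi^\epsilon-\Phi^0)/\epsilon\bigr]
=\bigl[-Q^\epsilon/\epsilon,\Phi^0\bigr].
\]
The commutators of $\Phi^0$ with constant matrices form a finite dimensional
space, which is closed. So by \eqref{first} there is a constant matrix
$\Theta$ with $[Q,[U,\Phi^0]]=[\Theta,\Phi^0]$. Since $Q$ commutes with
$\Phi^0$, this says that the meromorphic function
\[
Y=[Q,U]-\Theta
\]
commutes with $\Phi^0$.

The maps $\cS_{ij}$ are invertible for generic $\zeta$, so $Y$ is block
diagonal. For $i<j$ it follows that
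\[
\sum_aY_{ij}^a\otimes(Q_iR_{ij}^a-R_{ij}^aQ_j)=\Theta_{ij}-[Q,F_1]_{ij}.
\]
The right side is holomorphic in $\D$. By the choice of the $Y_{ij}^a$, we
get $Q_iR_{ij}^a=R_{ij}^aQ_j$.

The diagonal blocks of $S_1$ vanish, so $Y$ is holomorphic on $\overline\D$.
On the circle, \eqref{first} gives
\[
[Q,\Omega]=(Y+\Theta-\Theta^*)-Y^*.
\]
Here $[Q,\Omega]$, $Y$ and $Y^*$ commute with $\Phi^0$, and hence so does
$\Theta-\Theta^*$. The $i$th diagonal block of the left side is
$\sum_b\Omega_i^b\otimes[Q_i,\Lambda_i^b]$. Apply Proposition~\ref{block} to
each matrix entry in the second tensor factor. It gives
$[Q_i,\Lambda_i^b]=0$. By $(*)$ we have $Q=0$ or $Q=I$, a contradiction.
\end{proof}

This completes the proof of Theorem~A.

\section{Reducing subspaces and Kippenhahn's conjecture}
\label{S:consequences}

\begin{proof}[Proof of Theorem~B]
Lemma~\ref{split} shows that (2) implies (1). If (2) fails, there are
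irreducible factors $h_i$ of $h'$ and $h_j$ of $h''$ with $n_{ij}>0$. By
Theorem~A there is an irreducible pair with characteristic polynomial
$h_ih_j$. Take its direct sum with pairs representing the remaining factors.
Suppose that this sum has a reducing subspace with characteristic polynomial
$h'$. The projection onto it is a spectral projection of $A+tB$ for generic
real $t$. So it restricts to a reducing projection of rank $d_i$ on the
irreducible summand, which is impossible.
\end{proof}

The case $k=1$ of Theorem~A gives the following.

\begin{corollary}
Let $f$ be an irreducible hyperbolic form and let $m\ge2$. Every pair with
characteristic polynomial $f^m$ is decomposable if and only if the curve
$\{f=0\}$ has geometric genus at most one and only real singular points. In
that case every such pair is a direct sum of $m$ pairs with characteristic
polynomial $f$. For smooth curves the condition means $\deg f\le3$.
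\end{corollary}

We can also locate all the smallest counterexamples.

\begin{corollary}
Let $h$ be a hyperbolic form of degree $N$ with a repeated factor.
\begin{itemize}
\item[(1)] If the square-free part of $h$ has degree at most three, or if
$N\le5$, then every pair with characteristic polynomial $h$ is decomposable.
\item[(2)] If $N=6$, then $h$ belongs to an irreducible pair if and only if
$h=f^2q$, where $f$ is linear or an irreducible quadratic, $q$ is
square-free, and $f$ and $q$ have no common real zero in $\CP^2$.
\end{itemize}
\end{corollary}

\begin{proof}
An irreducible curve of degree at most three has genus at most one. It has at
most one singular point, which must be real. Two real lines meet in a real
point, and $n_{12}\le1$ for a line and a conic. So if the square-free part
has degree at most three, condition (1) or (3) of Theorem~A fails.

Otherwise, for $N\le6$, every repeated component $C_i$ is a line or a conic.
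Condition (2) and B\'ezout's theorem require
\[
2m_i\le2\sum_{j\ne i}n_{ij}m_j\le d_i(N-m_id_i).
\]
This forces $N=6$, $m_i=2$, and all intersections of $C_i$ with the other
components to be non-real. A second repeated component could occur only if
both were lines, and these meet in a real point. So $h$ has the stated form.
Conversely, such a form satisfies (1)--(3).
\end{proof}

\section{Joint spectra of bounded self-adjoint pairs}\label{S:bounded}

The conditions in Theorem~C are necessary. Hyperbolicity and invariance under
conjugation follow from self-adjointness. In an affine chart the function
$\log\|(xA+yB+zI)^{-1}\|$ is plurisubharmonic off the spectrum and tends to
infinity at its boundary, which gives pseudoconcavity; compare \cite{Y}.

For the converse we use three results from function theory.
\begin{itemize}
\item[(a)] \emph{Local maximum principle} \cite{Sl}. Let $K\subset\C^2$ be
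closed with pseudoconvex complement, and let $K'\subset K$ be compact and
nonempty. A function plurisubharmonic near $K'$ attains its maximum over $K'$
on the boundary of $K'$ relative to $K$.
\item[(b)] \emph{Poletsky's theorem} \cite{Po}. Let $\varphi$ be a bounded
upper semicontinuous function on an open set $U\subset\C^2$. For $p\in U$,
let $u(p)$ be the infimum of the means of $\varphi\circ\psi$ over
$\partial\D$, taken over all holomorphic $\psi:\overline\D\to U$ with
$\psi(0)=p$. Then $u$ is plurisubharmonic.
\item[(c)] \emph{The corona theorem} \cite{Ca}. If $f_1,f_2\in H^\infty(\D)$
and $0<r\le|f_1|+|f_2|\le M$, then $f_1g_1+f_2g_2=1$ for some
$g_1,g_2\in H^\infty(\D)$ whose norms are bounded in terms of $r$ and $M$
only.
\end{itemize}

The next lemma is a form of the model theorem of \cite{AY}.

\begin{lemma}\label{model}
Let $V$ and $W$ be commuting bounded operators on a Hilbert space $H$, with
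$V^*V=I$ and $W^*=V^*W$. Let $E=\ker V^*$ and $T=P_EW|_E$, where $P_E$ is the
orthogonal projection. For $|\zeta|<1$ the space $H$ is the direct sum of $E$
and $\ran(V-\zeta)$. If $J_\zeta:H\to E$ is the corresponding projection,
then $\pi_\zeta(M)=J_\zeta M|_E$ is a contractive unital homomorphism on the
commutant of $V$, and
\[
\pi_\zeta(V)=\zeta I,\qquad \pi_\zeta(W)=T+\zeta T^*.
\]
\end{lemma}

\begin{proof}
Put $J_\zeta=P_E(I-\zeta V^*)^{-1}$. It is the identity on $E$, and it
annihilates the range of $V-\zeta=(I-\zeta V^*)V$. Together with the identity
$I-\zeta V^*=P_E+(V-\zeta)V^*$, this gives the direct sum decomposition.

An operator $M$ commuting with $V$ preserves $\ran(V-\zeta)$. So
$J_\zeta M=\pi_\zeta(M)J_\zeta$, and $\pi_\zeta$ is a homomorphism. The
spaces $V^jE$ are mutually orthogonal, so
$(1-|\zeta|^2)^{1/2}J_\zeta^*$ is an isometry. Now
$M^*J_\zeta^*=J_\zeta^*\pi_\zeta(M)^*$ gives $\|\pi_\zeta(M)\|\le\|M\|$.

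Finally, $W^*$ preserves $E$, and so $T^*=W^*|_E$. For $\xi\in E$,
\[
W\xi=P_EW\xi+VV^*W\xi=T\xi+VT^*\xi.
\]
Applying $J_\zeta$ gives the formula for $\pi_\zeta(W)$.
\end{proof}

Let $\Sigma$ satisfy the conditions of Theorem~C. Let $K\subset\C^2$ be its
part in the chart $(\zeta,w)$, and put
\[
K_+=K\cap\{|\zeta|\le1\},\qquad K_0=K\cap\{|\zeta|<1\}.
\]
The set $K_+$ is compact because $[0:0:1]\notin\Sigma$, and $\Sigma$ is the
union of $K_+$ and its conjugate.

\begin{lemma}\label{dense}
The set $K_0$ is dense in $K_+$.
\end{lemma}

\begin{proof}
Suppose that $p\in K_+$ is not in the closure of $K_0$. Then $p$ is real, and
by symmetry all points of $\Sigma$ near $p$ are real. Take real affine
coordinates $v_1,v_2$ centered at $p$. The pluriharmonic function
$-\re(v_1^2+v_2^2)$ has a strict local maximum on $\Sigma$ at $p$. This
contradicts (a).
\end{proof}

\begin{proposition}\label{onepoint}
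For every $p=(\zeta_p,w_p)\in K_0$ there is an operator $T_p$ on a separable
Hilbert space such that $\Phi_p(\zeta)=T_p+\zeta T_p^*$ has the following
properties.
\begin{itemize}
\item[(1)] $\|T_p\|$ is bounded by a constant depending only on $K$.
\item[(2)] $\Phi_p(\zeta_p)-w_p$ is not invertible.
\item[(3)] If $|\zeta|<1$, $|w|\le M$, and $(\zeta,w)$ has distance at least
$r>0$ from $K_+$, then $\Phi_p(\zeta)-w$ is invertible. The norm of the
inverse is bounded in terms of $r$, $M$ and $K$ only.
\end{itemize}
\end{proposition}

\begin{proof}
For $n\ge1$ let $U_n$ be the open $1/n$-neighborhood of $K_+$ in $\C^2$.
Define $\varphi$ on $U_n$ to be $-1$ where $|\zeta|>1-1/n$, and $0$
elsewhere. The function $u$ in (b) satisfies $u\le\varphi$. The boundary of
$K_+$ relative to $K$ lies in $\{|\zeta|=1\}$, so (a) gives $u(p)\le-1$.
Hence there is a holomorphic disk
\[
(s_n,t_n):\overline\D\to U_n,\qquad (s_n(0),t_n(0))=p,
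\]
such that $|s_n|>1-1/n$ on a part of $\partial\D$ of normalized measure at
least $1-1/n$. The disks are uniformly bounded. By \eqref{real} and the
compactness of $K_+$,
\begin{equation}\label{limit}
|s_n|^2-1\to0,\qquad \bar t_n-\bar s_nt_n\to0\qquad\text{in }L^2(\partial\D).
\end{equation}

Let $\mathcal A$ be the commutative algebra of bounded sequences $f=(f_n)$ in
$H^\infty(\D)$. Fix a free ultrafilter $\mathcal U$, and put
\[
\langle f,g\rangle=\lim_{\mathcal U}\int_{\partial\D}
f_n\bar g_n\,\frac{d\theta}{2\pi}.
\]
Let $H$ be the Hilbert space obtained by dividing out the null vectors and
completing. Each $f\in\mathcal A$ acts on $H$ as a multiplication operator
$M_f$ of norm at most $\sup_n\|f_n\|_\infty$. By \eqref{limit}, the operators
$V=M_s$ and $W=M_t$ satisfy $V^*V=I$ and $W^*=V^*W$. Let $E$ and $T$ be as in
Lemma~\ref{model}, and put $\Phi(\zeta)=T+\zeta T^*$. Property (1) holds
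because $\|T\|\le\|W\|$.

Let $(\zeta,w)$ be as in (3). For all large $n$ we have
$|s_n-\zeta|+|t_n-w|\ge r/2$ on $\D$. By (c) there are $f,g\in\mathcal A$,
with norms bounded in terms of $r$, $M$ and $K$, such that
\[
M_f(V-\zeta)+M_g(W-w)=I.
\]
Applying $\pi_\zeta$ shows that $\pi_\zeta(M_g)$ is a left inverse of
$\Phi(\zeta)-w$. The two operators commute, so it is an inverse. Its norm is
at most $\|M_g\|$.

The constant sequence $1\in H$ satisfies
$\langle f,1\rangle=\lim_{\mathcal U}f_n(0)$. So it is orthogonal to
$\ran(V-\zeta_p)$ and to $\ran(W-w_p)$. For $\xi\in E$ this gives
\[
\langle(\Phi(\zeta_p)-w_p)\xi,1\rangle=\langle(W-w_p)\xi,1\rangle=0.
\]
Also $P_E1\ne0$, since $H=E+\ran(V-\zeta_p)$. Thus $P_E1$ is a nonzero vector
in the kernel of $(\Phi(\zeta_p)-w_p)^*$. Let $T_p$ be the restriction of $T$
to the smallest reducing subspace containing this vector. That subspace is
separable, and (1)--(3) hold.
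\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $T=A+iB$ be the direct sum of the operators $T_p$ over a countable dense
subset of $K_0$. It is bounded by (1). By (2) and Lemma~\ref{dense}, the
operator $T+\zeta T^*-w$ is not invertible at any point of $K_+$.

Now let $(\zeta,w)\notin K_+$ with $|\zeta|\le1$. If $|\zeta|<1$, the
operator is invertible because the bound in (3) does not depend on $p$. If
$|\zeta|=1$, the same bound applies at $(\rho\zeta,w)$ uniformly as
$\rho\uparrow1$. A norm limit of operators with uniformly bounded inverses is
invertible.

So $\sigma(A,B,I)$ and $\Sigma$ agree over $|\zeta|\le1$. Both are invariant
under conjugation and neither contains $[0:0:1]$. Hence they are equal.
\end{proof}

\section{Example: the V\'amos surface}\label{S:vamos}

The form
\[
f(x)=x_1^2x_2^2+4(x_1+x_2+x_3+x_4)
(x_1x_2x_3+x_1x_2x_4+x_1x_3x_4+x_2x_3x_4)
\]
is hyperbolic with respect to $e=(1,1,0,0)$. This is due to Wagner and Wei
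\cite{WW}; see \cite{Ku} for this specialization. So the surface
$\{f=0\}\subset\CP^3$ has all three properties in Theorem~C, with $e$ in
place of $[0:0:1]$. Br\"and\'en \cite{Br} proved by a dimension count that no
power of $f$ has a definite determinantal representation. The conclusion
persists in infinite dimensions.

\begin{proposition}
There are no bounded self-adjoint operators $A_1,\dots,A_4$ with $A_1+A_2=I$
such that $\sum x_jA_j$ is invertible exactly when $f(x)\ne0$.
\end{proposition}

\begin{proof}
Suppose that there are, and let $H_j=\ran A_j$. Since
$f(x_1,x_2,0,0)=x_1^2x_2^2$, the operator $P=A_1$ is a projection and
$H_2=H_1^\perp$.

The form $f$ is positive on the segment from $e$ to $(0,1,1,1)$, so
$A_2+A_3+A_4$ is positive and invertible. Let $D$ be its inverse square root,
and put $A_j'=DA_jD$. We have
\[
f(0,x_2,x_3,x_4)=4x_2x_3x_4(x_2+x_3+x_4).
\]
Therefore the spectrum of $A_2'+tA_3'$ lies in $\{1,t,0,(1+t)/3\}$. For real
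$t$ the spectral projections are given by Lagrange interpolation. They are
rational in $t$, with only real poles, and they are bounded on $\R$. So they
are constant. Thus $A_2',A_3',A_4'$ commute, with joint eigenvalues among
$(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(\frac13,\frac13,\frac13)$. It follows
that $H_3$ is closed and $H_2\cap H_3=H_3\cap H_4$. By symmetry
$H_1\cap H_3=H_3\cap H_4$. Since $H_1\cap H_2=0$, we get
\begin{equation}\label{zero}
H_1\cap H_3=H_2\cap H_3=0.
\end{equation}

Next,
\[
f(x_1,x_2,1,0)=x_1x_2\bigl(x_1x_2+4(x_1+x_2+1)\bigr).
\]
So for small $t>0$, the spectrum of $A_3+tP$ in a fixed neighborhood of $0$
lies in $\{0,t\}$. Let $Q$ be the projection onto $\ker A_3$, and let $A_3^+$
be the inverse of $A_3$ on $H_3$, extended by zero. Let $\lambda$ be in the
spectrum of $QPQ$ on $\ker A_3$. Choose a unit vector $\xi\in\ker A_3$ with
$\|QP\xi-\lambda\xi\|\le t$. Then
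\[
(A_3+tP-t\lambda)(\xi-tA_3^+P\xi)=t(QP\xi-\lambda\xi)+O(t^2)=O(t^2).
\]
By self-adjointness, $t\lambda$ is within $O(t^2)$ of $\{0,t\}$, and so
$\lambda\in\{0,1\}$. Hence $QPQ$ is a projection. This means that
$QP(I-Q)PQ=0$, so $P$ and $Q$ commute.

Consequently $H_3=(H_1\cap H_3)\oplus(H_2\cap H_3)$, and $A_3=0$ by
\eqref{zero}. The pencil then equals $I$ at every point $(1,1,x_3,0)$. But
$f(1,1,x_3,0)=4x_3^2+8x_3+1$ has roots, which is a contradiction.
\end{proof}

\section{Concluding remarks}

Theorem~A is a statement about finitely many algebraic components. For compact
operators the spectrum may have infinitely many components, and they
accumulate at the line $\{z=0\}$. The projection $P(t)$ of Lemma~\ref{split}
is then not known in advance to be rational.

\begin{problem}
Extend Theorems~A and~B to pairs of compact self-adjoint operators.
\end{problem}

The deformations of Section~\ref{S:deform} use complex matrices, while the
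theorem of Helton and Vinnikov holds over the reals.

\begin{problem}
Which hyperbolic forms are characteristic polynomials of real symmetric pairs
that are irreducible over $\C$?
\end{problem}

Finally, Section~\ref{S:vamos} shows that a further condition is needed for
longer tuples.

\begin{problem}
Characterize the joint spectra $\sigma(A_1,A_2,A_3,I)\subset\CP^3$ of bounded
self-adjoint triples.
\end{problem}

\begin{thebibliography}{GKVW}

\bibitem[AM]{AM} J.~Agler and J.~E.~McCarthy, \emph{Distinguished varieties},
Acta Math. 194 (2005), 133--153.

\bibitem[AY]{AY} J.~Agler and N.~J.~Young, \emph{A model theory for
$\Gamma$-contractions}, J. Operator Theory 49 (2003), 45--60.

\bibitem[At]{At} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem[Br]{Br} P.~Br\"and\'en, \emph{Obstructions to determinantal
representability}, Adv. Math. 226 (2011), 1202--1212.

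\bibitem[Bu]{Bu} A.~Buckley, \emph{Indecomposable matrices defining plane
cubics}, Oper. Matrices 10 (2016), 1059--1072.

\bibitem[Ca]{Ca} L.~Carleson, \emph{Interpolations by bounded analytic
functions and the corona problem}, Ann. of Math. 76 (1962), 547--559.

\bibitem[CG]{CG} K.~Clancey and I.~Gohberg, \emph{Factorization of Matrix
Functions and Singular Integral Operators}, Birkh\"auser, 1981.

\bibitem[GKVW]{GKVW} A.~Grinshpan, D.~S.~Kaliuzhnyi-Verbovetskyi,
V.~Vinnikov and H.~J.~Woerdeman, \emph{Stable and real-zero polynomials in
two variables}, Multidimens. Syst. Signal Process. 27 (2016), 1--26.

\bibitem[Ha]{Ha} C.~Hanselka, \emph{Definite determinantal representations of
ternary hyperbolic forms}, arXiv:1411.1661.

\bibitem[HV]{HV} J.~W.~Helton and V.~Vinnikov, \emph{Linear matrix inequality
representation of sets}, Comm. Pure Appl. Math. 60 (2007), 654--674.

\bibitem[Ka]{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators},
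2nd ed., Springer, 1976.

\bibitem[KV]{KV} D.~Kerner and V.~Vinnikov, \emph{Determinantal
representations of singular hypersurfaces in $\mathbb P^n$}, Adv. Math. 231
(2012), 1619--1654.

\bibitem[Ki]{Ki} R.~Kippenhahn, \emph{\"Uber den Wertevorrat einer Matrix},
Math. Nachr. 6 (1951), 193--228.

\bibitem[KlV]{KlV} I.~Klep and J.~Vol\v{c}i\v{c}, \emph{Free loci of matrix
pencils and domains of noncommutative rational functions}, Comment. Math.
Helv. 92 (2017), 105--130.

\bibitem[Ku]{Ku} M.~Kummer, \emph{A note on the hyperbolicity cone of the
specialized V\'amos polynomial}, arXiv:1306.4483.

\bibitem[La]{La} T.~J.~Laffey, \emph{A counterexample to Kippenhahn's
conjecture on Hermitian pencils}, Linear Algebra Appl. 51 (1983), 179--182.

\bibitem[LP]{LP} L.~Le~Bruyn and C.~Procesi, \emph{Semisimple representations
of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem[LPR]{LPR} A.~S.~Lewis, P.~A.~Parrilo and M.~V.~Ramana, \emph{The Lax
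conjecture is true}, Proc. Amer. Math. Soc. 133 (2005), 2495--2499.

\bibitem[LSS]{LSS} C.-K.~Li, I.~Spitkovsky and S.~Shukla, \emph{Equality of
higher numerical ranges of matrices and a conjecture of Kippenhahn on
Hermitian pencils}, Linear Algebra Appl. 270 (1998), 323--349.

\bibitem[MT]{MT} T.~S.~Motzkin and O.~Taussky, \emph{Pairs of matrices with
property~L}, Trans. Amer. Math. Soc. 73 (1952), 108--114.

\bibitem[PS]{PS} S.~Pal and O.~M.~Shalit, \emph{Spectral sets and
distinguished varieties in the symmetrized bidisc}, J. Funct. Anal. 266
(2014), 5779--5800.

\bibitem[Po]{Po} E.~A.~Poletsky, \emph{Plurisubharmonic functions as
solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part~1
(1991), 163--171.

\bibitem[Sh1]{Sh1} H.~Shapiro, \emph{On a conjecture of Kippenhahn about the
characteristic polynomial of a pencil generated by two Hermitian matrices,
I, II}, Linear Algebra Appl. 43 (1982), 201--221, and 45 (1982), 97--108.

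\bibitem[Sh2]{Sh2} H.~Shapiro, \emph{Hermitian pencils with a cubic minimal
polynomial}, Linear Algebra Appl. 48 (1982), 81--103.

\bibitem[Sl]{Sl} Z.~S\l odkowski, \emph{Analytic set-valued functions and
spectra}, Math. Ann. 256 (1981), 363--386.

\bibitem[St]{St} M.~Stessin, \emph{Kippenhahn's conjecture revisited},
arXiv:2603.09915.

\bibitem[ST]{ST} M.~I.~Stessin and A.~B.~Tchernev, \emph{Spectral algebraic
curves and decomposable operator tuples}, arXiv:1509.06274.

\bibitem[SY]{SY} M.~Stessin and R.~Yang, \emph{Reducibility of linear
representations, free ideals, and Kippenhahn's conjecture}, arXiv:2608.14194.

\bibitem[V]{V} V.~Vinnikov, \emph{Self-adjoint determinantal representations
of real plane curves}, Math. Ann. 296 (1993), 453--479.

\bibitem[WW]{WW} D.~G.~Wagner and Y.~Wei, \emph{A criterion for the
half-plane property}, Discrete Math. 309 (2009), 1385--1390.

\bibitem[Wa]{Wa} W.~C.~Waterhouse, \emph{A conjectured property of Hermitian
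pencils}, Linear Algebra Appl. 51 (1983), 173--177.

\bibitem[Y]{Y} R.~Yang, \emph{Projective spectrum in Banach algebras},
J. Topol. Anal. 1 (2009), 289--306.

\end{thebibliography}

\end{document}
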